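# A Sharp Quantum-Number Threshold for Chaos in the Radial Polynomials of Hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We determine for which quantum numbers $n,l$ the radial polynomial of hydrogen is chaotic under iteration. For every fixed nonzero value of its constant term, the boundary of chaos lies at $l/n\to\theta_*\approx0.689$. We locate this boundary with an error in $l$ that tends to zero, which gives a necessary and sufficient condition in almost every shell. We also find the growth of the topological entropy, give explicit criteria valid for all $n,l$, and settle the two textbook normalizations completely.

## Introduction:

The radial wave function of a hydrogen bound state is $\rho^le^{-\rho/2}f(\rho)$, where $f$ is a polynomial of degree $n-l-1$. The magnetic quantum number does not enter $f$. The Schrödinger equation determines $f$ up to a factor, and three choices are customary:

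- the power series solution, with a fixed constant term $a_0$;
- the associated Laguerre polynomial $L_{n-l-1}^{2l+1}$;
- the polynomial $-(n+l)!\,L_{n-l-1}^{2l+1}$, which older textbooks denote by $L_{n+l}^{2l+1}$.

In 1978 Singer [1] used the Schwarzian derivative to study the iteration of interval maps. Around 1980 Misiurewicz and Szlenk related the topological entropy of such maps to their monotone pieces and horseshoes (see [2]).

In 2007 Hacıbekiroğlu, Çağlar and Polatoğlu [3] drew from the Schwarzian derivative a test for chaos that involves three coefficients of a polynomial. In 2008 Yılmaz, Hacıbekiroğlu, Bolcal and Polatoğlu [4] applied it to $f$. They proposed, as a necessary condition for chaos, an upper bound on $n$ for each $l\le n-3$. They do not define chaos. We use the standard meaning for an iterated map, namely positive topological entropy.

In 2016 Christiansen, Henriksen, Pedersen and Petersen [5] studied the Julia sets of orthogonal polynomials. Their work concerns complex dynamics and compactly supported measures. We know of no earlier result on the real entropy of the hydrogen polynomials as a function of $n$ and $l$. The Airy approximation of Laguerre polynomials, which we use as a tool, is well known [6–9].

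The next section shows that the test used in [4] is passed by every state with $l\le n-3$. It then derives the actual condition for each of the three normalizations. The main result is Theorem 2.

## Calculations:

Write $x$ for $\rho$ and put

$$k=n-l-1,\qquad b=2l+1,\qquad N=n+l,\qquad \lambda=l+\tfrac12,\qquad\theta=\lambda/n .$$

The radial equation reduces to $xf''+(b+1-x)f'+kf=0$. Its nonzero real polynomial solutions are

$$f=a_0M,\qquad M(x)={}_1F_1(-k;b+1;x)=\binom Nk^{-1}L_k^b(x),\qquad a_0\ne0. \tag{1.1}$$

Let $h$ be the topological entropy of $f$ on $[-\infty,\infty]$. We call the state *chaotic* if $h>0$. A *lap* is a maximal interval on which $f$ is monotone. We use three standard facts [2].

- (H1) If $f^m$ maps each of $r$ compact intervals with disjoint interiors over all of them, then $h\ge\frac1m\log r$.
- (H2) $e^h$ is at most the number of laps.
- (H3) $h>0$ if and only if some periodic orbit has a period that is not a power of 2.

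Thus $h=0$ for $k\le1$, and we assume $k\ge2$. Let $0<x_1<\dots<x_k$ be the zeros of $f$, and let $\xi_j\in(x_j,x_{j+1})$ be its critical points.

**The Schwarzian test.** The three highest coefficients of $f$ satisfy $c_{k-1}=-kNc_k$ and $c_{k-2}=\frac12k(k-1)N(N-1)c_k$. Hence

$$c_{k-1}^2-\frac{2k+4}{2k+3}c_kc_{k-2}=kNc_k^2\Big[kN-\frac{k+2}{2k+3}(k-1)(N-1)\Big]>0 .$$

The inequality tested in [4] therefore always holds. The Schwarzian derivative itself equals $-\sum(x-\xi_j)^{-2}-\frac12\big(\sum(x-\xi_j)^{-1}\big)^2$, which is always negative. Neither quantity separates one state from another, so we turn to the critical values.

**Three dynamical criteria.**

(a) *If $f(\xi_j)\ge x_{j+1}$ for some $j$, then $h\ge\log2$.*

Indeed, $f$ maps both $[x_j,\xi_j]$ and $[\xi_j,x_{j+1}]$ over $[0,x_{j+1}]$.

(b) *If $0<a_0\le x_j$ and $f(f(\xi_j))\ge x_{j+1}$ for some $j$, then $h>0$.*

Indeed, $f^2$ maps the same two intervals over $[a_0,x_{j+1}]$.

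(c) *Suppose $f(\xi_j)\le\xi_j$ for all $j$. If $a_0>0$, suppose also that for some $B\ge0$ all critical values are at least $-B$ and $f(-B)\le x_1$. Then $h=0$.*

To prove (c), put $W=[-\infty,x_1]$ if $a_0<0$ and $W=[-B,x_1]$ if $a_0>0$. Then $f$ is monotone on $W$ and $f(W)\subset W$.

Consider a periodic orbit that avoids $W$ and meets $[x_1,x_k]$. Any of its points in $[x_j,x_{j+1}]$ has its image in $(x_1,\xi_j]$. So the index $j$ cannot increase along the orbit. It is therefore constant, and the orbit lies in $[x_j,\xi_j]$, where $f$ is monotone.

Now consider a periodic orbit that avoids $W\cup[x_1,x_k]$. If $a_0<0$ or $k$ is even, it lies in $(x_k,\infty]$, where $f$ is monotone. Otherwise it lies in $[-\infty,-B)\cup(x_k,\infty]$, and $f$ is decreasing on this union.

All periods are thus at most 2, and (H3) proves (c).

**The zeros.** By the three-term recurrence, the $x_j$ are the eigenvalues of $JJ^T$, where $J$ is lower bidiagonal with diagonal $\sqrt{b+1},\dots,\sqrt{b+k}$ and subdiagonal $\sqrt1,\dots,\sqrt{k-1}$. We have $\|J\|\le\sqrt N+\sqrt k$ and $\langle Jv,v\rangle\ge(\sqrt N-\sqrt k)|v|^2$. Hence

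$$\theta^2n\le(\sqrt N-\sqrt k)^2\le x_1,\qquad x_k\le x_+:=(\sqrt N+\sqrt k)^2\le4n-2. \tag{1.2}$$

Since $M(-y)=\prod(1+y/x_j)$ and $\sum1/x_j=k/(b+1)$, we also have

$$\frac{ky}{b+1}\Big(1-\frac y{x_1}\Big)\le\log M(-y)\le\frac{ky}{b+1}\qquad(y\ge0). \tag{1.3}$$

Put $\varepsilon=\sqrt{1-\theta^2}$ and $z_\pm=2(1\pm\varepsilon)$. Then $x_+\le nz_+$, and $w=x^{l+1}e^{-x/2}M$ satisfies

$$w''+\Big(Q+\frac1{4x^2}\Big)w=0,\qquad Q=\frac{(nz_+-x)(x-nz_-)}{4x^2}. \tag{1.4}$$

**The critical values.** Sonin's function $M^2+xM'^2/k$ has derivative $(2x-2b-1)M'^2/k$ (cf. [10, §7.6]). It starts at 1, decreases up to $b+\frac12$, and then increases. So

$$|M(\xi_j)|\le1\ \text{ if }\xi_j\le b,\qquad |M(\xi_j)|\le\max\big(1,|M(\xi_i)|\big)\ \text{ if } j\le i. \tag{1.5}$$

Define

$$\beta=\frac{N^N}{k^kb^b},\qquad U(x)=\beta^{-1/2}(b/x)^{b/2}e^{(x-b)/2}.$$

The binomial theorem gives $\binom Nk\le\beta$. The bounds $\sqrt{2\pi m}\le m!(e/m)^m\le e\sqrt m$ give $\binom Nk\ge\beta/(3\sqrt k)$.

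For an upper bound, note that $L_k^b(x)$ is the coefficient of $t^k$ in $(1+t)^Ne^{-xt}$. On the circle $|t|^2=k/x$ this function has modulus $v^{N/2}e^{(x+k-xv)/2}$, where $v=|1+t|^2$. This is largest at $v=N/x$, so Cauchy's estimate gives $|L_k^b(x)|\le\beta U(x)$ for $x>0$.

For a lower bound we use the classical one-sided interpolation argument of Markov and Stieltjes. The $\xi_j$ are the zeros of $L_{k-1}^{b+1}$, so they are the Gauss nodes for $x^{b+1}e^{-x}dx$. By [10, §15.3] and the differential equation, the Gauss weights are

$$\frac{N!\,\xi_j}{k\cdot k!\,L_k^b(\xi_j)^2}.$$

For $t>0$ let $\phi(x)=e^{(1-t)x}/x$. On $(0,\infty)$ we have

$$\phi^{(2m)}(x)=\frac{(2m)!\,e^{(1-t)x}}{x^{2m+1}}\sum_{i=0}^{2m}\frac{((t-1)x)^i}{i!}>0,$$

because even Taylor polynomials of the exponential are positive. Thus $\phi$ lies above its Hermite interpolant at the nodes. Its Gauss sum is therefore at most its integral, which is $b!\,t^{-b-1}$. Keeping one term of the sum gives

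$$L_k^b(\xi_j)^2\ge\frac1k\binom Nk\,t^{b+1}e^{(1-t)\xi_j}\qquad(t>0). \tag{1.6}$$

Take $t=b/\xi_j$ and use $k\xi_j\le4n^2$. Together with the upper bound, this gives for all $n,l,j$

$$\frac{U(\xi_j)}{2n}\le|M(\xi_j)|\le3\sqrt k\,U(\xi_j). \tag{1.7}$$

Substitution shows that

$$\Delta:=\log U(x_+)=k\,g\big(\sqrt{N/k}\big),\qquad g(s)=s+1+(s^2-1)\log(s-1)-s^2\log s. \tag{1.8}$$

We have $g(1+)=2$ and $g'(s)=2+2s\log(1-1/s)<0$. Also $g(2.33)>0>g(2.34)$. So $g$ has exactly one zero $s_*$, and we put

$$\theta_*=\frac{s_*^2-1}{s_*^2+1}\approx0.689 .$$

**Explicit conditions.** Suppose first that $|a_0|\le1$ and $3\sqrt k\,e^\Delta\le1$. Since $U$ increases on $[b,\infty)$, (1.5) and (1.7) give $|f(\xi_j)|\le1$ for all $j$. Also $\Delta<0$ forces $N>4k$. Hence $x_1\ge k\ge2$ and $|f(-1)|\le e^{1/3}<x_1$. Criterion (c) applies with $B=1$.

Suppose next that $\Delta\ge16n^{1/3}+\log^+(1/|a_0|)$, and put $d=12n^{1/3}$. Then $\sqrt{N/k}<s_*$, so $\theta<0.7<\varepsilon$. Since $U(b)\le1$ and $(\log U)'\le\frac12$, we have $x_+-b\ge2\Delta>2d$.

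The function $(x-nz_-)/x^2$ has no interior minimum on $[b,nz_+]$. Its values at the two ends are

$$\frac1{2n}\Big(\frac1\theta-\frac1{1+\varepsilon}\Big)\quad\text{and}\quad\frac{\varepsilon}{n(1+\varepsilon)^2},$$

and both exceed $0.24/n$. Thus $Q\ge0.06\,d/n$ on $[nz_+-2d,\,nz_+-d]$. As $d\sqrt{0.06\,d/n}>3\pi$, Sturm comparison places at least three zeros in this interval.

It follows that $\xi_{k-2}$ and $\xi_{k-1}$ lie in $[x_+-2d,x_+]$. At both points (1.7) gives

$$|f|\ge\frac{|a_0|e^{\Delta-d}}{2n}\ge\frac{e^{4n^{1/3}}}{2n}\ge4n .$$

One of the two values is positive, so (a) applies. We have proved the following.

**Theorem 1.** *Let $l\le n-3$, and define $\Delta$ by (1.8).*

1. *If $|a_0|\le1$, a necessary condition for chaos is $\Delta>-\log(3\sqrt k)$.*
2. *For any $a_0\ne0$, a sufficient condition is $\Delta\ge16n^{1/3}+\log^+(1/|a_0|)$.*

**Reduction to a narrow band.** From now until Theorem 3, $a_0$ is fixed and $n\to\infty$. Put

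$$s=\sqrt{\frac{1+\theta}{1-\theta}},\qquad G(\theta)=(1-\theta)g(s),\qquad D=-G'(\theta_*)>0 .$$

Then $\Delta=(n-\frac12)\,G\big(\lambda/(n-\frac12)\big)$. On $[0,0.9]$ the ratio $G(\theta)/(\theta_*-\theta)$ lies between two positive constants. So for $C$ large enough, Theorem 1 gives chaos whenever $\lambda\le\theta_*n-Cn^{1/3}$.

If $\lambda\ge\theta_*n+Cn^{1/3}$, then $3\sqrt k\,e^\Delta$ is bounded. For $\theta\le0.8$ this follows from the same ratio, and for $\theta\ge0.8$ it follows from $\Delta\le kg(3)$. The critical values are then bounded, while $x_1\ge\theta_*^2n$. By (1.3) and (c), $h=0$.

It remains to treat the band

$$|\lambda-\theta_*n|\le Cn^{1/3}. \tag{1.9}$$

**The last critical values.** With $x=nz$, equation (1.4) reads

$$w_{zz}=\Big(n^2q-\frac1{4z^2}\Big)w,\qquad q=\frac{(z-z_+)(z-z_-)}{4z^2}.$$

Define $\zeta$ by $\frac23\zeta^{3/2}=\int_{z_+}^z\sqrt q$, continued analytically across $z_+$. Then

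$$\zeta=\gamma(z-z_+)+O\big((z-z_+)^2\big),\qquad\gamma=(\varepsilon/z_+^2)^{1/3}.$$

We apply Olver's turning-point theorem [6, Ch. 11, Theorem 3.1] on $[z_+-\varepsilon,\infty)$, following its use for Laguerre functions in [8]. Its error bounds are controlled by $n^{-1}$ times the integral of the absolute value of

$$|q|^{-1/4}\big(|q|^{-1/4}\big)''+\frac{|q|^{-1/2}}{4z^2}-\frac{5|q|^{1/2}}{16|\zeta|^3}.$$

This expression is $O(|z-z_+|^{-1/2})$ near $z_+$ and $O(z^{-2})$ at infinity, uniformly for $\theta$ near $\theta_*$. The theorem therefore gives a solution $(\zeta/q)^{1/4}Y(n^{2/3}\zeta)$ with these properties:

- $Y=\mathrm{Ai}+O(1/n)$ and $Y'=\mathrm{Ai}'+O(1/n)$ on bounded sets;
- $Y=(1+O(1/n))\mathrm{Ai}$ on $[0,\infty)$, and $Y/\mathrm{Ai}\to1$ at $+\infty$.

Since $w$ decays at infinity, it is a multiple of this solution. To find the multiple, we integrate:

$$\int_{z_+}^z\sqrt q=z\sqrt q-\log\frac{z-2+2z\sqrt q}{2\varepsilon}-\theta\log\frac{z-2\theta^2-2\theta z\sqrt q}{\varepsilon z}.$$

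As $z\to\infty$ this equals $z/2-1-\log z+H+o(1)$, where

$$H=\tfrac{1+\theta}2\log(1+\theta)+\tfrac{1-\theta}2\log(1-\theta).$$

Comparison with $w\sim(-1)^k(b!/N!)x^ne^{-x/2}$ shows that the multiple is $(-1)^k(b!/N!)\sqrt{2\pi}\,n^{n+1/6}e^{n(H-1)}$. Stirling's formula now gives

$$M(nz)=(-1)^k\big(1+O(1/n)\big)\sqrt{4\pi\theta/z}\;n^{1/6}(\zeta/q)^{1/4}e^{n\Phi(\theta,z)}\,Y(n^{2/3}\zeta). \tag{1.10}$$

Here the factor $1+O(1/n)$ does not depend on $z$, and

$$\Phi(\theta,z)=\frac z2-\theta-\theta\log\frac z{4\theta^2}+\frac{1-\theta}2\log(1-\theta)-\frac{1+\theta}2\log(1+\theta). \tag{1.11}$$

Using $z_+=(1-\theta)(s+1)^2$ and $2\theta=(1-\theta)(s^2-1)$, we find

$$\Phi(\theta,z_+)=G(\theta),\qquad p:=\partial_z\Phi(\theta,z_+)=\frac1{s+1}.$$

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of Ai. Fix $i\in\{1,2,3\}$ and put $V_i=|M(\xi_{k-i})|$. In the variable $t=n^{2/3}\zeta$, the $i$-th largest zero of $M$ is $t_i=-\omega_i+O(1/n)$, and $\xi_{k-i}$ lies in $(t_{i+1},t_i)$.

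At $\xi_{k-i}$ the logarithmic derivative of (1.10) vanishes, so

$$Y'(t)/Y(t)=-(p/\gamma)\,n^{1/3}(1+o(1)).$$

This forces $Y(t)\to0$, and the negative sign shows that $t$ approaches the right endpoint $t_i$. Consequently

$$t_i-t\sim\frac\gamma p\,n^{-1/3},\qquad |Y(t)|\sim|\mathrm{Ai}'(-\omega_i)|\,\frac\gamma p\,n^{-1/3},\qquad \xi_{k-i}=nz_+-\frac{\omega_i}\gamma n^{1/3}-\frac1p+o(1).$$

Let $z_*,p_*,\gamma_*$ be the values of $z_+,p,\gamma$ at $\theta_*$, and set

$$\tau=s_*^2-1,\qquad\kappa=p_*/\gamma_*,\qquad K_i=e^{-1}\sqrt{2\pi\gamma_*\tau}\;|\mathrm{Ai}'(-\omega_i)| .$$

In the band (1.9) we have $\theta-\theta_*=O(n^{-2/3})$. Substitution in (1.10) therefore gives, uniformly in the band,

$$\log V_i=D(\theta_*n-\lambda)-\kappa\omega_in^{1/3}-\tfrac16\log n+\log K_i+o(1). \tag{1.12}$$

**The threshold.** The value $f(\xi_{k-i})$ has the sign of $(-1)^{k-i}a_0$. We distinguish three cases, and attach to each an index $i$ and a height $T$.

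| Case | Condition | $i$ | $T$ |
|---|---|---|---|
| A | $(-1)^ka_0<0$ | 1 | $z_*n$ |
| B | $a_0>0$, $k$ even | 1 | $\tau\log n$ |
| C | $a_0<0$, $k$ odd | 2 | $z_*n$ |

Define

$$\Lambda(n)=\theta_*n-\frac1D\Big[\kappa\,\omega_i\,n^{1/3}+\log\frac{n^{1/6}\,T}{|a_0|K_i}\Big]. \tag{1.13}$$

Then (1.12) says that

$$|f(\xi_{k-i})|=T\exp\big(D(\Lambda-\lambda)+o(1)\big).$$

In the band, $\xi_{k-2}$, $\xi_{k-1}$ and $x_k$ are all $z_*n(1+o(1))$. Moreover $x_1$ is of order $n$, and $k/(b+1)\to1/\tau$. Fix $\eta>0$.

Suppose $\lambda\le\Lambda-\eta$. Then $|f(\xi_{k-i})|\ge(1+\eta')T$ for large $n$, with some fixed $\eta'>0$.

- In cases A and C this critical value is positive and exceeds $x_k$. Criterion (a) gives chaos.
- In case B it is negative, and (1.3) gives $f(f(\xi_{k-1}))\ge n^{1+\eta'+o(1)}>x_k$. Criterion (b) gives chaos.

Suppose $\lambda\ge\Lambda+\eta$. Then $|f(\xi_{k-i})|\le(1-\eta')T$, with some fixed $\eta'\in(0,1)$. By (1.12), $V_{i+1}/V_i$ is exponentially small in $n^{1/3}$, so $V_{i+1}\le1$. By (1.5), $|f(\xi_j)|\le|a_0|$ for all $j<k-i$.

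- In case A we have $f(\xi_{k-1})<\xi_{k-1}$. Criterion (c) applies, with $B=a_0$ if $a_0>0$.
- In case B take $B=(1-\eta')\tau\log n$. Then (1.3) gives $f(-B)\le n^{1-\eta'+o(1)}<x_1$, and (c) applies.
- In case C we have $f(\xi_{k-2})<\xi_{k-2}$ and $f(\xi_{k-1})<0$. Criterion (c) applies again.

Finally we count the shells in which some $l+\frac12$ lies within $\eta$ of $\Lambda(n)$. In each case $\Lambda'(t)$ is eventually monotone, and $\theta_*-\Lambda'(t)$ is asymptotic to a positive multiple of $t^{-2/3}$. For each integer $j\ne0$, the distance from $j\Lambda'(t)$ to $\mathbb Z$ is therefore eventually at least a constant times $t^{-2/3}$.

The Kusmin–Landau inequality [11, Theorem 2.1] bounds an exponential sum by $O(1/\delta)$ when the derivative of its phase is monotone and stays at distance at least $\delta$ from $\mathbb Z$. Thus $\sum_{n\le X}e^{2\pi\mathrm i j\Lambda(n)}=O_j(X^{2/3})$. By Weyl's criterion, $\Lambda(n)$ is equidistributed modulo 1. Two cases occur for a given $a_0$, so the shells in question have upper density at most $4\eta$. Since $\eta$ is arbitrary, we obtain the main result.

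**Theorem 2.** *Fix $a_0\ne0$ and $\eta>0$. For all sufficiently large $n$ and all $0\le l\le n-1$,*

$$l+\tfrac12\le\Lambda(n)-\eta\ \Longrightarrow\ h>0,\qquad\qquad l+\tfrac12\ge\Lambda(n)+\eta\ \Longrightarrow\ h=0,$$

*where $\Lambda$ is given by (1.13) for the case to which $(n,l)$ belongs. For all $n$ outside a set of density zero, and for every $l$,*

$$\boxed{\ \text{the state }(n,l)\text{ is chaotic}\iff l+\tfrac12<\Lambda(n).\ }$$

The coefficient $\kappa\omega_i/D$ of $n^{1/3}$ is about $2.11$ in cases A and B, and about $3.69$ in case C. In terms of the levels $E_n=-\frac12\mu c^2(Z\alpha)^2/n^2$, the boundary lies at

$$|E_n|=\tfrac12\mu c^2(Z\alpha)^2\,\frac{\theta_*^2}{(l+\frac12)^2}\,\big(1+O(l^{-2/3})\big).$$

The chaotic states are those that are bound more weakly than this.

**The size of the entropy.** We first count zeros. Put $P=Q+1/(4x^2)$. On $[b,nz_+]$ we have $(8n)^{-2}\le P\le n$, and $P$ has at most two monotone pieces. Hence $\int|P'/P|=O(\log n)$.

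The Prüfer angle of (1.4) satisfies $\varphi'=\sqrt P+\frac{P'}{4P}\sin2\varphi$, and $0\le\sqrt P-\sqrt Q\le1/(2x)$. Since zeros and critical points interlace,

$$\#\{j:\xi_j>x\}=\frac1\pi\int_x^{nz_+}\sqrt Q+O(\log n)\qquad(b\le x\le nz_+). \tag{1.14}$$

This is a quantitative form of the known Marchenko–Pastur law for Laguerre zeros.

Expanding the definition of $U$ gives $\log U(nz)=n\Phi(\theta,z)+O(1)$ for $\theta\le0.8$. As a function of $z$, $\Phi$ is convex, with a negative minimum at $z=2\theta$. Let $z_0(\theta)$ be its larger zero. Then $z_0<z_+$ exactly when $\theta<\theta_*$.

Fix $\delta>0$ and let $\delta\le\theta\le0.8$. Then $\partial_z\Phi(\theta,z_0)$ is bounded below by a positive constant. By (1.5) and (1.7), for a large constant $C$,

$$|f(\xi_j)|\ge4n\ \text{ if }\ \xi_j>nz_0+C\log n,\qquad |f(\xi_j)|\le|a_0|\ \text{ if }\ \xi_j\le nz_0-C\log n .$$

Let $r_\pm$ be the number of critical points beyond $nz_0\pm C\log n$. Each lap between two critical points of the first kind covers $[0,4n]$. So (H1) gives $e^h\ge r_+-1$.

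For the upper bound, take $W$ as in (c) with $B=|a_0|$. For large $n$, (1.2) and (1.3) show that $f(W)\subset W$. Each lap between two critical points of the second kind is mapped into $W$. There are at most $r_-+2$ other laps. Let $X$ be the compact set of points whose orbits stay in these other laps.

An ergodic invariant measure is carried by $W$ or by $X$. The entropy on $W$ is zero. On $X$ there are at most $(r_-+2)^m$ itineraries of length $m$. Along each itinerary the first $m$ iterates are monotone, so it contributes $O(m)$ points to a separated set of fixed precision. The variational principle gives $e^h\le r_-+2$.

Now $Q$ is bounded above for $\theta\ge\delta$, so (1.14) determines both $r_\pm$ to within $O(\log n)$. For $\theta>0.8$ we already know that $h=0$.

If $l=o(n)$, then $\Phi\to z/2$ uniformly on $[\eta,4]$ for each $\eta>0$. All critical values beyond $\eta n$ then exceed $4n$ in modulus. Since $\int_0^4\sqrt{1/z-1/4}\,dz=\pi$, (1.14) and (H1) give $\liminf e^h/n\ge1$, while (H2) gives $e^h\le n$. This proves the following.

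**Theorem 3.** *Fix $a_0\ne0$ and $\delta>0$. Uniformly for $\delta n\le l\le n-1$,*

$$e^h=n\,\sigma(\theta)+O(\log n),\qquad \sigma(\theta)=\begin{cases}\displaystyle\int_{z_0(\theta)}^{z_+}\frac{\sqrt{(z_+-z)(z-z_-)}}{2\pi z}\,dz,&\theta<\theta_*,\\[2mm]0,&\theta\ge\theta_*.\end{cases}$$

*If $l=o(n)$, then $e^h\sim n$.*

**The textbook normalizations.** Here $|a_0|$ grows with $n$. We use (1.6) with $t=1$:

$$L_k^b(\xi_j)^2\ge\frac1k\binom Nk>1. \tag{1.15}$$

First let $f=-N!\,L_k^b$. For $N\ge4$, both $|f(0)|$ and all $|f(\xi_j)|$ are at least $N!\ge4n$. By (1.2), $|f(4n)|\ge2^kN!/k!\ge4n$. The values at $0,\xi_1,\dots,\xi_{k-1},4n$ alternate in sign, so (H1) and (H2) give $h=\log k$. For $N=3$, the map $f=9-3(x-3)^2$ sends both $[0,3]$ and $[3,6]$ over $[0,6]$, with the same conclusion.

Now let $f=L_k^b$. For $k=2$, the substitution $y=(x-N)/2$ turns $f$ into $y^2-u$, with $u=3N/4>2$. This sends both $[-u,0]$ and $[0,u]$ over $[-u,u]$, so $h=\log2$.

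For $k\ge3$ we use the bound $x_1\le(b+1)(b+3)/(2k+b+1)$ from [10, §6.31]. If $b=1$, it gives $x_1\le1$. If $b\ge3$, then $\frac1k\binom{k+b}k$ increases with $k$, and $(b+7)^2>18(b+2)$. Therefore

$$\frac1k\binom Nk\ge\frac{(b+1)(b+2)(b+3)}{18}\ge\Big(\frac{(b+1)(b+3)}{b+7}\Big)^2\ge x_1^2 .$$

In both cases (1.15) gives $|f(\xi_j)|\ge\max(1,x_1)$.

Let $y$ be the first point beyond $\xi_2$ with $f(y)=-1$. Then $f$ maps both $[\xi_1,\xi_2]$ and $[\xi_2,y]$ over $[-1,x_1]$, and it maps $[-1,x_1]$ onto $[0,f(-1)]$. By (H1), it suffices to show that $y\le f(-1)$.

We have $y<4n$, because $y\le\xi_3$ for $k\ge4$ and $f(4n)\le-8/6$ for $k=3$. There are three cases.

- If $b\ge3$, then $f(-1)>\binom N3\ge4(N-1)\ge4n$.
- If $b=1$ and $k\ge4$, then $f(-1)\ge n+\binom n2+\frac12\binom n3\ge4n$.
- If $b=1$ and $k=3$, then $\xi_2=6$ and $f(9)=-19/2$, so $y<9<73/6=f(-1)$.

This proves our last result.

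**Theorem 4.** *Each of the polynomials $L_{n-l-1}^{2l+1}$ and $-(n+l)!\,L_{n-l-1}^{2l+1}$ is chaotic if and only if $l\le n-3$. The second then has the largest possible entropy, $h=\log(n-l-1)$.*

## Conclusion:

In each of the three normalizations, and for every fixed $l$, all states with sufficiently large $n$ are chaotic. An upper bound on $n$, such as the one proposed in [4], therefore cannot be a necessary condition for chaos.

For a fixed constant term the condition is $l+\frac12<\Lambda(n)$, in the sense of Theorem 2. To leading order it does not depend on $a_0$. It says that the associated Kepler ellipse has eccentricity greater than $\sqrt{1-\theta_*^2}\approx0.72$. The chaotic fraction of the $n^2$ states in a shell tends to $\theta_*^2\approx0.475$. Near the boundary, chaotic and non-chaotic values of $l$ alternate. They do so over a range of order $\log n$ when $a_0>0$, and of order $n^{1/3}$ when $a_0<0$.

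Theorem 2 is asymptotic. It leaves at most two values of $l$ undecided in each large shell, and none in almost all shells. Theorems 1 and 4 hold for all $n$. All four theorems concern the iteration of the radial polynomial. They leave the eigenvalues $E_n$ unchanged and do not imply a splitting of spectral lines.
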